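# A direct sum formula for Haefliger's link groups in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Skopenkov gave a direct sum formula for the group of links $S^p\sqcup S^q\to S^m$ when $2p+2q\le 3m-6$. We give an integral direct sum formula, with explicit multiplicities, for all $p,q\le m-3$. For $3p+2q\le 4m-8$ it involves only a homotopy group of a sphere, one relative group of an iterated suspension, and homotopy groups of Stiefel manifolds. We also treat links with any number of components of equal dimension.

## 1. Introduction

For $p_1,\dots,p_r\le m-3$, let $L^m_{p_1,\dots,p_r}$ be the group of smooth isotopy classes of embeddings $\bigsqcup S^{p_k}\to S^m$. Haefliger [Hae, 2.4] showed that it is the direct sum of the knot groups $C^{m-p_k}_{p_k}$ and the subgroup $\widehat L^m_{p_1,\dots,p_r}$ of links with unknotted components. We study $\widehat L$.

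### Known results

Haefliger [Hae, 1.3] placed $\widehat L$ in a long exact sequence; see also Habegger [Hab]. The sequence leaves two problems: to analyse a Whitehead product homomorphism on the homotopy groups of a wedge of spheres, and to solve an extension problem. For $p\le q$ and $p+3q\le 3m-7$, Haefliger obtained
$$\widehat L^m_{p,q}\cong \pi_p(S^{m-q-1})\oplus\pi_{p+q+2-m}(SO/SO_{m-p-1}).\tag{1}$$
Skopenkov [Sk] proved (1) for $2p+2q\le 3m-6$ and showed that it can fail for $2p+2q=3m-5$. This is the widest range in which I know of an integral formula for two components; compare the account in [Ko, §1.1].

Nezhinskii [Nez] computed groups of Brunnian links under dimension restrictions (see [CFS, §1.1]). In arbitrary dimensions, Crowley, Ferry and Skopenkov [CFS] computed the rank of $\widehat L$.

### New results

For $p\le2$, formula (1) always applies. So assume $3\le p\le q\le m-3$, and put
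$$s=m-p-2,\qquad t=m-q-2,\qquad\text{so that } s\ge t\ge1 .$$
Write $\operatorname{fib}$ for the homotopy fibre, $E$ for suspension, and $H_i:\Omega S^{n+1}\to\Omega S^{in+1}$ for the James–Hopf maps, with $H_1=\mathrm{id}$.

**The summands.** For $n>s$ put
$$K'_n=S^{2n+1-s}\times S^{3n+1-s},\qquad K_n=S^{n+1-s}\times K'_n .$$
Let $\kappa_n:K_n\to\Omega^sS^{n+1}$ be the loop product of the adjoints of $\iota$, $[\iota,\iota]$ and $[\iota,[\iota,\iota]]$, where $\iota$ is the identity of $S^{n+1}$. For $n\ge s$ define
$$\delta_n:\ \Omega^{q-p+1}S^{n+1}\times\Omega K'_{n+t}\times\prod_{i\ge2}\Omega K_{in+t}\longrightarrow\prod_{i\ge1}\Omega^{s+1}S^{in+t+1},$$
$$\delta_n(\gamma,\alpha_1,\alpha_2,\dots)=\big(E^tH_i\gamma+\kappa_{in+t}\alpha_i\big)_{i\ge1}.$$
Set
$$\Gamma_n=\pi_p\operatorname{fib}\kappa_n,\qquad \Delta_n=\pi_{p-1}\operatorname{fib}\delta_n .$$
These groups are defined by standard operations on spheres, and they vanish for large $n$.

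**The multiplicities.** Let
$$\ell(i,j)=\frac1{i+j}\sum_{d\mid\gcd(i,j)}\text{Möb}(d)\binom{(i+j)/d}{i/d}$$
be the number of aperiodic cyclic words with $i$ letters $x$ and $j$ letters $y$. Put $\ell(i,j)=0$ if $i$ or $j$ is not an integer. For $i,j\ge1$ put
$$\mu(i,j)=\ell(i-1,j)+\ell(i,j-1)-\ell(i,j)-\ell(\tfrac i2,\tfrac j2)-\ell(\tfrac i3,\tfrac j3),$$
$$\nu(i,j)=\ell(i,j)-\sum_{d\ge1}\ell(\tfrac id,\tfrac{j-1}d).$$
All multiplicities below are nonnegative (Lemma 5).

**Theorem A.** *For all $3\le p\le q\le m-3$,*
$$\widehat L^m_{p,q}\cong\bigoplus_{i\ge1,\ j\ge0}\Delta_{is+jt}^{\ \ell(i,j)}\ \oplus\bigoplus_{i,j\ge1}\Gamma_{is+jt}^{\ \nu(i,j)}\ \oplus\bigoplus_{i,j\ge1}\pi_p\big(S^{(i-1)s+jt+1}\big)^{\mu(i,j)} .$$

Let $V_{n,k}$ be the Stiefel manifold of $k$-frames in $\mathbb R^n$.

**Theorem B.** *Suppose in addition that $3p+2q\le4m-8$. Put $a=m-p-1$, $b=m-q-1$ and $a_j=a+j(b-1)$. Then*
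$$\widehat L^m_{p,q}\cong\pi_p(S^{b})\oplus\pi_{q+1}(\Omega^bS^{a+b},S^a)\oplus\bigoplus_{j\ge1}\pi_{q+1-a_j}(V_{a_j+b,\,b}).$$
*If $3p+q\le3m-7$, the middle term is $\pi_{q+1-a}(V_{a+b,b})$. The formula can fail for $3p+2q=4m-7$.*

Skopenkov's range is $2s+2t\ge m-2$, and that of Theorem B is $3s+2t\ge m-2$. For $q=m-3$, for example, the bound improves from $p\le m/2$ to $p\le(2m-2)/3$.

Now fix $r\ge2$. For integers $k\ge2$, let $\lambda(k)$ be the number of aperiodic cyclic words of length $k$ in $r$ letters. Put $\lambda(k)=0$ for all other $k$. Set $\mu_r(2)=\binom r2$ and
$$\mu_r(k)=r\lambda(k-1)-\lambda(k)-\lambda(k/2)-\lambda(k/3)\qquad(k\ge3).$$

**Theorem C.** *For $r$ components of dimension $p$, and all $3\le p\le m-3$,*
$$\widehat L^m_{p,\dots,p}\cong\bigoplus_{k\ge2}\Big(\Gamma_{ks}^{\ \lambda(k)}\oplus\pi_p\big(S^{(k-1)s+1}\big)^{\mu_r(k)}\Big).$$
*If $6p\le5m-11$, then $\Gamma_{ks}\cong\pi_{p+1}(\Omega^{s+1}S^{ks+2},S^{(k-1)s+1})$ for every $k\ge2$.*

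The isomorphisms are obtained by cancellation of finitely generated abelian groups, so they are not canonical. As with (1), numerical evaluation requires knowledge of the homotopy of spheres.

The proof first expresses $\widehat L$ through the homotopy fibre of a Whitehead product map $w$. By an analogue of Schanuel's lemma, this fibre depends, up to known factors, only on the image of $w$ as a natural transformation. We then find a product of maps $\kappa_n$ and $\delta_n$, together with one factor for each component, that has the same image.

## 2. Links and a homotopy fibre

In §§2–3 let $3\le p_k\le m-3$ be arbitrary. Put
$$s_k=m-p_k-2,\qquad W=\bigvee_{k=1}^rS^{s_k+1},$$
and let $x_k$ be the inclusion of the $k$-th sphere. A class $\theta\in\pi_{n+1}(W)$ has *degree* $|\theta|=n$.

We choose the signs of generalized Whitehead products so that they are adjoint to commutators in a topological group model of $\Omega W$. We suspend on the right: $E^k\gamma=\gamma\wedge S^k$. Define
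$$w:\prod_k\Omega^{p_k-1}W\to\Omega^{m-3}W,\qquad w(\alpha_1,\dots,\alpha_r)=\sum_k[\alpha_k,x_k].$$
Its $k$-th term is the $(p_k-2)$-fold looping of the map $\Omega W\to\Omega^{s_k}\Omega W$ given by the commutator with $x_k$. So $w$ is a loop map. Let $w_k:\Omega^{p_k-1}S^{s_k+1}\to\Omega^{m-3}S^{s_k+1}$ be the corresponding map for the $k$-th sphere alone.

The following is a space-level form of Haefliger's sequence. We prove it by standard surgery theory, because the exact sequence alone would not determine the extension.

**Proposition 1.** $\ \pi_1\operatorname{fib}w\cong\widehat L^m_{p_1,\dots,p_r}\oplus\bigoplus_k\pi_1\operatorname{fib}w_k$.

*Proof.* In codimension at least three, the group of spherical links is isomorphic to the group of long links under stacking [ST, Lemma 3.7]. We use long links in $I^m$.

**Step 1: notation.** The standard link consists of parallel flat cubes, lying in $r$ parallel slabs of $I^m$. Its exterior has the form $M\times I$, where $M=M'\times I$ and
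$$M'\cong\natural_k\,\big(S^{s_k+1}\times D^{p_k-1}\big)\simeq W .$$
Thus $M\subset I^{m-1}$ is simply connected, of dimension $m-1\ge5$. Define $N_k\supset M$ in the same way from the $k$-th component alone, and put $N_0=I^{m-1}$.

Let $\rho_k:M\to N_k$ be the inclusions. For $k\ge1$, let $j_k:N_k\to M$ compress $N_k$ into the $k$-th slab, fixing a neighbourhood of the removed tube. Let $j_0$ embed $N_0$ as a small cube. Up to isotopy of embeddings, $\rho_kj_k$ is the identity. For distinct $k,l\ge1$ we have $\rho_lj_k\rho_k\simeq\rho_lj_0\rho_0$.

For $X=M$ or $N_k$, consider the following.

- $\mathcal C(X)$ is the group of h-cobordisms $Z$ from $X$ to $X$, with $\partial Z$ identified with $\partial(X\times I)$, up to diffeomorphism rel boundary.
- $\mathcal A(X)$ is the group of self-homotopy equivalences fixing $\partial X$, up to homotopy rel $\partial X$.
- $\mathcal S_i(X)$, for $i=0,1$, is the smooth structure set of $X\times I^i$ rel boundary. The set $\mathcal S_1(X)$ is a group under stacking.

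The three groups are abelian, because $X$ is itself a product with an interval. Extension by the identity makes all four constructions isotopy invariant functors of codimension zero embeddings. The definitions and the h-cobordism theorem give a natural exact sequence
$$\mathcal S_1(X)\to\mathcal C(X)\to\mathcal A(X)\to\mathcal S_0(X).\tag{2}$$
The middle map retracts $Z$ to its bottom and restricts this retraction to the top.

For each of these functors $F$, let $\widehat F\subset F(M)$ consist of the elements killed by $\rho_1,\dots,\rho_r$. These elements are also killed by $\rho_0$. For the three groups, the endomorphism
$$e=1-\sum_{k\ge1}j_k\rho_k+(r-1)j_0\rho_0$$
is a projection onto $\widehat F$. It commutes with the two homomorphisms in (2).

**Step 2: $\widehat{\mathcal C}\cong\widehat L$.** The exterior of a framed long link is an h-cobordism, by general position and Alexander duality. Gluing the tubes back shows that the exteriors are exactly the elements of $\ker\rho_0$.

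If two exteriors are diffeomorphic rel boundary, then the framed links differ by a diffeomorphism of $I^m$ rel boundary. This diffeomorphism is isotopic to one supported in a small ball missing the first link. So the framed links are isotopic.

The same applies to single components. Hence $\widehat{\mathcal C}$ is the group of framed long links whose components are trivial as framed knots.

Forgetting the framings gives a homomorphism $\widehat{\mathcal C}\to\widehat L$. It is onto by isotopy extension, applied to each component separately. An element $Z$ of its kernel is the standard link with some framing. Then $Z=\sum_{k\ge1}j_k\rho_kZ=0$.

**Step 3: $\widehat{\mathcal C}\cong\widehat{\mathcal A}$.** By (2) and the projection $e$, it suffices to show that $\widehat{\mathcal S}_0$ and $\widehat{\mathcal S}_1$ are trivial.

Let $h$ be the homology theory of the infinite loop space $G/O$. Each $X$ is a codimension zero submanifold of Euclidean space. So Poincaré duality identifies the set of normal invariants $[(X\times I^i)/\partial,\,G/O]$ with $h_{m-1+i}(X)$, naturally for inclusions. The map $h_*(M)\to\bigoplus_{k\ge1}h_*(N_k)$ is injective, since up to homotopy $\rho_k$ is the projection $W\to S^{s_k+1}$. Thus every $\sigma\in\widehat{\mathcal S}_i$ has trivial normal invariant.

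By the simply connected surgery exact sequence [Wa, Ch. 10], $\sigma$ is obtained from the trivial structure by connected sum with a homotopy sphere. That is, $\sigma=j_0\tau$ for some $\tau$. But $\tau=\rho_0\sigma$ is trivial.

**Step 4: computing $\mathcal A$.** Since $\mathcal A(N_0)=0$, we have
$$\mathcal A(M)\cong\widehat{\mathcal A}\oplus\bigoplus_{k\ge1}\mathcal A(N_k).$$
It remains to prove $\mathcal A(M)\cong\pi_1\operatorname{fib}w$. The statement for $N_k$ is the case $r=1$.

As $M=M'\times I$, we have $\mathcal A(M)\cong\pi_1(\operatorname{Map}_\partial(M',M'),\mathrm{id})$. Here composition agrees with concatenation by the Eckmann–Hilton argument. The space $\operatorname{Map}_\partial(M',M')$ is the space of retractions of the double of $M'$ onto one half.

The double is $\#_k(S^{s_k+1}\times S^{p_k-1})$. Relative to $M'\simeq W$, it has the homotopy type
$$\Big(W\vee\bigvee_kS^{p_k-1}\Big)\cup_{\omega}e^{m-2},\qquad\omega=\sum_k[z_k,x_k],$$
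where $z_k$ is the inclusion of $S^{p_k-1}$, suitably oriented. A retraction onto $W$ is therefore a tuple $(\alpha_k)$ together with a null-homotopy of $\sum[\alpha_k,x_k]$. So $\operatorname{Map}_\partial(M',M')\simeq\operatorname{fib}w$. This is a loop space, so the choice of base point does not matter. ∎

## 3. Three lemmas

The first is modelled on Schanuel's lemma in algebra.

**Lemma 2.** *Let $f:A\to B$ and $f':A'\to B$ be H-maps of double loop spaces. Suppose that $f_*[Y,A]=f'_*[Y,A']$ for every pointed CW complex $Y$ of dimension at most $3$. Then*
$$\pi_1\operatorname{fib}f\times\pi_1A'\cong\pi_1\operatorname{fib}f'\times\pi_1A .$$

*Proof.* Apply the hypothesis to the $3$-skeleta of CW models of $A'$ and $A$. Then replace all spaces by their second Postnikov sections. This preserves the H-structures and the groups in the statement. It gives maps $\varphi:A'\to A$ and $\psi:A\to A'$ with $f'\simeq f\varphi$ and $f\simeq f'\psi$.

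The map $f+f':A\times A'\to B$ is homotopic to the shear equivalence $(a,a')\mapsto(a+\varphi a',a')$ followed by $f\circ\mathrm{pr}_A$. So its fibre is $\operatorname{fib}f\times A'$. By symmetry, its fibre is also $\operatorname{fib}f'\times A$. ∎

The second is the Barcus–Barratt formula [BB, Cor. 7.4] in terms of James–Hopf invariants; see [Ba]. We include a proof, using commutator calculus as in [Co]. Write $\operatorname{ad}_\phi(z)=[\phi,z]$.

**Lemma 3.** *Let $\phi,z\in\pi_*(W)$ have degrees $n,k\ge1$. Let $X$ be a finite-dimensional complex and $\gamma\in[\Sigma X,S^{n+1}]$. Then*
$$[\phi\circ\gamma,z]=\sum_{i\ge1}\operatorname{ad}_\phi^i(z)\circ E^kH_i\gamma .$$

*Proof.* By naturality, we may take $X$ to be a stage $J_N(S^n)$ of the James construction, with $\gamma$ adjoint to its inclusion in $\Omega S^{n+1}$. Put $T=(S^n)^N$. By the James splitting, $T_+\wedge S^k\to J_N(S^n)\wedge S^k$ has a homotopy section. So we may check the identity in the abelian group $[T_+\wedge S^k,\Omega W]$.

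The group $[T,\Omega W]$ acts on this group by conjugation, and the commutator of $g$ with $h$ is $(g-1)h$. Let $g_j$ be $\phi$ on the $j$-th factor of $T$, and let $h$ be $z$ on $S^k$. The left side of the identity becomes
$$(g_1\cdots g_N-1)h=\sum_{i\ge1}\ \sum_{j_1<\dots<j_i}(g_{j_1}-1)\cdots(g_{j_i}-1)h .$$
By definition, $H_i$ pulled back to $T$ is the product of the projections $T\to(S^n)^{\wedge i}$ indexed by $j_1<\dots<j_i$. So the inner sum is the pullback of $\operatorname{ad}^i_\phi(z)\circ E^kH_i\gamma$. ∎

The third is a form of the Hilton–Milnor theorem. A *product* means a formal iterated Whitehead product of the letters $x_k$, or its homotopy class. Its *content* records how often each letter occurs. It is *mixed* if it involves two different letters. For $r=2$ we write $x=x_1$ and $y=x_2$.

**Lemma 4.** *There is a finite family $\mathcal B$ of products of length at most $m$, consisting of the letters and of mixed products, with the following properties.*

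(a) *Loop multiplication gives $\prod_{u\in\mathcal B}\Omega S^{|u|+1}\times\Omega W'\simeq\Omega W$, where $W'$ is $(m+1)$-connected.*

(b) *For each content of length at most $m$, the number of members of $\mathcal B$ with that content is the number of aperiodic cyclic words with that content.*

(c) *Every mixed product is an integer combination of products of length $>m$ and of the classes $u$, $[u,u]$, $[u,[u,u]]$ with $u\in\mathcal B$ mixed.*

(d) *If $r=2$ and $v\in\mathcal B\setminus\{y\}$, then every $\operatorname{ad}_v^i(y)$ of length at most $m$ belongs to $\mathcal B$.*

*Proof.* We use Lazard elimination. Given a family $Z$ of products and $z\in Z$, *eliminating $z$* means replacing $Z$ by
$$Z'=\{\operatorname{ad}_z^i(c):c\in Z\setminus\{z\},\ i\ge0\}.$$
Start with the letters, and keep eliminating elements of length at most $m$. If $r=2$, eliminate $y$ only when it is the sole such element. Let $\mathcal B$ consist of the eliminated elements. By induction, every product that arises is a letter or is mixed.

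Let $X^c$ be the monomial recording the content of $c$, and put $P_Z=\sum_{c\in Z}X^c$. Then $1-P_Z=(1-X^z)(1-P_{Z'})$. So at each stage
$$\Big(1-\sum X_k\Big)^{-1}=(1-P_Z)^{-1}\prod_{z\text{ eliminated}}(1-X^z)^{-1}.$$
All coefficients are nonnegative, so the process stops. At the end $P_Z$ has only terms of degree $>m$, and Witt's identity gives (b).

Property (d) holds because $y$ is eliminated last. Eliminating $v$ creates each $\operatorname{ad}_v^i(y)$, and this element stays in the family until it is eliminated.

Put $W_Z=\bigvee_{c\in Z}S^{|c|+1}$. Milnor's splitting ([Mi]; [Nei, §4.3]) states that loop multiplication gives an equivalence $\Omega S^{|z|+1}\times\Omega W_{Z'}\to\Omega W_Z$. Iterating it gives (a).

For (c), let $\mathfrak L(Z)$ be the span of the iterated products of members of $Z$. The Jacobi identity says that $\operatorname{ad}_z$ is a derivation and that $\operatorname{ad}_{[a,b]}=[\operatorname{ad}_a,\operatorname{ad}_b]$, in the graded sense. Hence $\mathfrak L(Z')$ is an ideal of $\mathfrak L(Z)$, and the quotient is spanned by the elements $\operatorname{ad}_z^i(z)$.

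Now $\operatorname{ad}_{[z,z]}$ is a multiple of $\operatorname{ad}_z^2$, so it commutes with $\operatorname{ad}_z$. Thus $\operatorname{ad}_{[z,[z,z]]}=0$, and therefore $\operatorname{ad}_z^3(z)=0$. Iterating over the eliminations expresses every product as in (c), but with $u$ ranging over all of $\mathcal B$. For a mixed product, apply the retraction of $W$ onto its $k$-th sphere. It shows that the terms with $u=x_k$ sum to zero. ∎

## 4. Proof of Theorems A and C

In both settings $p=\min p_k$ and $s=\max s_k$. Fix a pointed complex $Y$ of dimension at most $3$, and write
$$\Pi_k(X)=[Y,\Omega^{k-1}X]=[\Sigma Y\wedge S^{k-2},X]\qquad(3\le k\le m-2).$$
By Lemma 4(a),
$$\Pi_k(W)=\bigoplus_{u\in\mathcal B}u\circ\Pi_k(S^{|u|+1}).\tag{3}$$
Below, all loop space factors indexed by products of length $>m$ are $3$-connected. They affect neither $[Y,-]$ nor $\pi_1$ of a fibre, and we omit them.

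Let $R\subset\Pi_{m-2}(W)$ be the subgroup generated by the classes
$$\theta\circ E^s\gamma,\qquad\theta\text{ a mixed product},\quad\gamma\in\Pi_p(S^{|\theta|+1-s}).$$
Because $E^s\gamma$ is a suspension, $\theta\circ E^s\gamma$ is additive in $\theta$. By Lemma 4(c), therefore,
$$R\text{ is generated using only }\theta=u,\ [u,u],\ [u,[u,u]]\text{ with }u\in\mathcal B\text{ mixed}.\tag{4}$$

For $i\ge2$, $H_i$ vanishes on suspensions. So for a mixed product $[\phi,x_k]$, Lemma 3 gives
$$[\phi,x_k]\circ E^s\gamma=\begin{cases}[\phi\circ E^{s-s_k}\gamma,\,x_k]&\text{if }s_k<s,\\[2pt] [\phi\circ\gamma,\,x_k]-\sum_{i\ge2}\operatorname{ad}_\phi^i(x_k)\circ E^sH_i\gamma&\text{if }s_k=s.\end{cases}\tag{5}$$

We claim that
$$R\subset\operatorname{im}w_*.\tag{6}$$
By the Jacobi identity, a mixed product $\theta$ is an integer combination of products $[\phi,x_k]$ with the same content. By (5), $\theta\circ E^s\gamma$ is congruent modulo $\operatorname{im}w_*$ to a sum of generators of $R$ whose products have larger degree. Generators with $|\theta|>m$ vanish. Descending induction on $|\theta|$ proves (6).

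In the other direction, suppose $s_k=s$ and $v\in\mathcal B\setminus\{x_k\}$. Lemma 3 shows that $[v\circ\gamma,x_k]\in R$. Put $I_k=[x_k\circ\Pi_p(S^{s+1}),x_k]$. Then (3) gives
$$[\Pi_p(W),x_k]\subset I_k+R\qquad\text{whenever }s_k=s.\tag{7}$$

**Proof of Theorem C.** By (6) and (7), $\operatorname{im}w_*=\sum_kI_k+R$. Consider the product map
$$\prod_kw_k\times\prod_{u\in\mathcal B\text{ mixed}}\Omega^{p-1}\kappa_{|u|},$$
whose target is $\prod_{u\in\mathcal B}\Omega^{m-3}S^{|u|+1}$. Using Lemma 4(a), regard it as a map $w':A'\to\Omega^{m-3}W$. By (4), $\operatorname{im}w'_*=\sum_kI_k+R$ as well.

Let $A$ be the source of $w$. Apply Lemma 2 and Proposition 1. All the groups involved are finitely generated abelian, so we may cancel the groups $\pi_1\operatorname{fib}w_k$. We get
$$\widehat L\oplus\pi_1A'\cong\bigoplus_{k\ge2}\Gamma_{ks}^{\lambda(k)}\oplus\pi_1A .$$
Both $\pi_1A$ and $\pi_1A'$ are sums of groups $\pi_p(S^{(k-1)s+1})$. For $k=2$, the numbers of copies are $r^2$ and $r+\binom r2$ respectively. For $k\ge3$, they are $r\lambda(k-1)$ and $\lambda(k)+\lambda(k/2)+\lambda(k/3)$. The differences are the numbers $\mu_r(k)\ge0$, and cancellation proves the formula.

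The last assertion is Lemma 6(b) below, since $6p\le5m-11$ means $6s\ge m-1$. ∎

**Proof of Theorem A.** Here $|x|=s$ and $|y|=t$. By (6) and (7),
$$\operatorname{im}w_*=I_1+[\Pi_q(W),y]+R .$$
Using Lemma 4(d), partition $\mathcal B$ into blocks, and assign a map to each block:

- to $\{x\}$ and $\{y\}$, assign $w_1$ and $w_2$;
- to the chain $\{\operatorname{ad}_v^i(y):i\ge1\}$, for each $v\in\mathcal B\setminus\{y\}$, assign $\Omega^{p-2}\delta_{|v|}$;
- to each remaining element $u$, assign $\Omega^{p-1}\kappa_{|u|}$.

The chains are disjoint, because the formal product $\operatorname{ad}_v^i(y)$ determines $v$ and $i$. The target of each map is the product of the spaces $\Omega^{m-3}S^{|u|+1}$ over its block. So the product of all these maps gives an H-map $w':A'\to\Omega^{m-3}W$.

On the first factor of the source of the block of $v$, the map $w'_*$ is
$$\gamma\longmapsto\sum_{i\ge1}\operatorname{ad}_v^i(y)\circ E^tH_i\gamma=[v\circ\gamma,y],$$
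by Lemma 3. Together with (3), this shows
$$\operatorname{im}w'_*=I_1+[\Pi_q(W),y]+R'.$$
Here $R'$ is generated by the generators in (4), except those with $\theta=[v,y]$.

Apply (5) to these omitted generators. The first term on the right lies in $[\Pi_q(W),y]$. The terms with $i\ge2$, if present, lie in $R'$. Hence $\operatorname{im}w'_*=\operatorname{im}w_*$.

By Lemma 4(b), there are $\ell(i,j)$ elements $v$ of content $(i,j)$. The chains contain $\sum_d\ell(i/d,(j-1)/d)$ elements of content $(i,j)$, so $\nu(i,j)$ elements of that content remain. Lemma 2 and Proposition 1 now give
$$\widehat L\oplus\pi_1A'\cong\bigoplus\Delta_{is+jt}^{\ell(i,j)}\oplus\bigoplus\Gamma_{is+jt}^{\nu(i,j)}\oplus\pi_1A .$$

Each of $\pi_1A$ and $\pi_1A'$ is the sum of $\pi_p(S^{s+1})\oplus\pi_q(W)$ and of copies of the groups $\pi_p(S^{(i-1)s+jt+1})$ with $i,j\ge1$. In $\pi_1A$ the number of copies indexed by $(i,j)$ is $\ell(i-1,j)$. In $\pi_1A'$ there is one copy for each $\theta$ of content $(i,j)$ used in the definition of $R'$. The number of these is
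$$\ell(i,j)-\ell(i,j-1)+\ell(\tfrac i2,\tfrac j2)+\ell(\tfrac i3,\tfrac j3).$$
The difference is $\mu(i,j)\ge0$, and cancellation finishes the proof. ∎

## 5. The multiplicities

**Lemma 5.** *The numbers $\nu(i,j)$, $\mu(i,j)$ and $\mu_r(k)$ are nonnegative. Moreover:*

- *$\nu(i,j)=0$ if $i\le2$ or $j=1$;*
- *$\mu(1,1)=1$, and $\mu(i,j)=0$ for all other pairs with $\min(i,j)\le2$.*

*Proof.* The number $\nu(i,j)$ counts members of $\mathcal B$ outside the chains (take $m\ge i+j$ in Lemma 4). So it is nonnegative.

The functions $\ell$ and $\mu$ are symmetric. We have $\ell(0,j)=0$ for $j>1$, and
$$\ell(1,j)=1,\qquad\ell(2,j)=\lceil j/2\rceil,\qquad\ell(3,j)=\lfloor(j+1)(j+2)/6\rfloor .$$
Substitution gives the stated values, and also $\mu(3,j)=\lceil j/2\rceil-\lfloor j/3\rfloor-1\ge0$.

Let $4\le i\le j$ and $k=i+j$. Let $T=\binom ki$ be the number of words of content $(i,j)$. Let $T_d$ count those that are $d$-th powers. Let $P$ count those that become proper powers when the last letter is deleted. Counting rotations gives
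$$\ell(i-1,j)+\ell(i,j-1)=\frac{T-P}{k-1},\qquad\sum_{d=1}^3\ell(\tfrac id,\tfrac jd)\le\frac{T+T_2+2T_3}{k}.$$
So $\mu(i,j)\ge0$ provided that
$$T\ge k(P+T_2+2T_3).\tag{8}$$

Concatenating $d$ arbitrary roots shows that $T_d\le T^{1/d}$. Also $T_d=0$ unless $d\mid k$. Similarly, each prime $d\mid k-1$ contributes at most $T^{1/d}$ to $P$, since at most one of $(i-1,j)$ and $(i,j-1)$ is divisible by $d$. Hence (8) follows from
$$k\big(T^{-1/2}+2T^{-2/3}+T^{-4/5}\log_5k\big)\le1 .$$
We have $T\ge\binom k4$. With $T=\binom k4$, the left side is below $0.92$ at $k=13$ and decreases from there on. The cases $k\le12$ are:

| $(i,j)$ | (4,4) | (4,5) | (4,6) | (4,7) | (4,8) | (5,5) | (5,6) | (5,7) | (6,6) |
|---|---|---|---|---|---|---|---|---|---|
| $\mu(i,j)$ | 1 | 1 | 1 | 2 | 3 | 3 | 3 | 6 | 5 |

Finally, $\mu_2(k)=\sum_{i+j=k}\mu(i,j)$ and $\mu_r(3)=\binom r3$. For $r\ge3$ and $k\ge4$, criterion (8) applies to the set of all $T=r^k$ words. The quantity $P+T_2+2T_3$ equals $2r^2$, $r^3$ and $r^3+3r^2$ for $k=4,5,6$ respectively. It is at most $3r^{(k+1)/2}$ for $k\ge7$. In each case (8) holds. ∎

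## 6. The summands, and proof of Theorem B

**Lemma 6.**

(a) *If $2n-s\ge m-2$, then $\operatorname{fib}\kappa_n$ is $p$-connected. In particular $\Gamma_n=0$.*

(b) *If $3n\ge m-1$, then $\Gamma_n\cong\pi_{p+1}(\Omega^{s+1}S^{n+2},S^{n+1-s})$.*

(c) *If $4n+2t-s\ge m-2$ and $3(n+t)\ge m-1$, then $\Delta_n\cong\pi_{q+1}(\Omega^{t+1}S^{n+t+2},S^{n+1})$.*

*Proof.* (a) The space $K'_n$ is $(2n-s)$-connected. By Freudenthal's theorem, $\operatorname{fib}\kappa_n$ is then $(2n-2s)$-connected. The hypothesis says that $2n-2s\ge p$.

(b) Write $\kappa'_n=\kappa_n|_{K'_n}$. We prove more generally that if $3n\ge m-1$, then for every pointed map $f:U\to\Omega^sS^{n+1}$,
$$\pi_p\operatorname{fib}\big(f\cdot\kappa'_n:U\times K'_n\to\Omega^sS^{n+1}\big)\cong\pi_p\operatorname{fib}\big(Ef:U\to\Omega^{s+1}S^{n+2}\big).\tag{9}$$

Let $F$ be the fibre of $E:S^{n+1}\to\Omega S^{n+2}$. By James,
$$\Omega S^{n+2}\simeq S^{n+1}\cup_{[\iota,\iota]}e^{2n+2}\cup e^{3n+3}\cup\cdots .$$
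By Blakers–Massey, the cell $e^{2n+2}$ gives a lift $S^{2n+1}\to F$ of $[\iota,\iota]$ that is an isomorphism on $\pi_k$ for $k\le3n$. The class $[\iota,[\iota,\iota]]$ also lifts to $F$, since its suspension is zero.

So $\kappa'_n$ lifts to a map $K'_n\to\Omega^sF$. By Freudenthal's theorem and $n>s$, this map is an isomorphism on $\pi_k$ for $k\le3n-s$. Since $3n-s\ge p+1$, its fibre is $p$-connected.

We thus have a map from the fibration $K'_n\to U\times K'_n\to U$ to the fibration $\Omega^sF\to\Omega^sS^{n+1}\to\Omega^{s+1}S^{n+2}$. The fibres of its three components form a fibre sequence, which gives (9). Taking $U=S^{n+1-s}$ proves (b).

(c) Let $f:\Omega^{s-t}S^{n+1}\to\Omega^sS^{n+t+1}$ be the $t$-fold suspension. Forgetting the factors with $i\ge2$ in the source and target of $\delta_n$ gives a fibre sequence
$$\prod_{i\ge2}\Omega\operatorname{fib}\kappa_{in+t}\to\operatorname{fib}\delta_n\to\Omega\operatorname{fib}(f\cdot\kappa'_{n+t}).$$
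By (a), the first space is $(p-1)$-connected. Now apply (9) with $n+t$ in place of $n$, and use $p+s-t=q$. ∎

**Proof of Theorem B.** The hypothesis is $3s+2t\ge m-2$. It gives $p\le2s+2t$ and $q\le3s+t$. We examine the three sums in Theorem A.

By Lemma 5, $\Gamma_{is+jt}$ occurs only for $i\ge3$ and $j\ge2$. It then vanishes by Lemma 6(a).

The group $\pi_p(S^{(i-1)s+jt+1})$ occurs once for $(i,j)=(1,1)$, giving $\pi_p(S^b)$. Otherwise it occurs only for $i,j\ge3$, where it vanishes because $p\le2s+2t$.

Lemma 6(c) applies to every $n\ge s$. By Freudenthal's theorem, the resulting group vanishes when $q\le2n$. Since $q\le4s$, this covers all $n=is+jt$ with $i\ge2$. For $i=1$ the multiplicity is $1$ and $n+1=a_j$. Hence
$$\widehat L^m_{p,q}\cong\pi_p(S^b)\oplus\bigoplus_{j\ge0}\pi_{q+1}(\Omega^bS^{a_j+b},S^{a_j}).$$

James [Ja] proved that
$$\pi_k(\Omega^bS^{c+b},S^c)\cong\pi_{k-c}(V_{c+b,b})\qquad\text{for }k\le3c-3 .$$
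For $j\ge1$ this applies, because $q+1\le3s+t+1\le3a_j-3$. For $j=0$ it applies when $q+1\le3s$, that is, when $3p+q\le3m-7$.

For the last assertion take $(m,p,q)=(16,11,12)$, so that $3p+2q=4m-7$. The right side of the formula is then
$$\pi_{11}(S^3)\oplus\pi_{13}(\Omega^3S^7,S^4)\oplus\pi_7(V_{9,3}),$$
which is finite. But $\widehat L^{16}_{11,12}$ is infinite by [CFS, Theorem 1.5]: the solution $(3,2)$ of $3x_1+2x_2=13$ lies in their finiteness-checking set. ∎

**Examples.** Take two components with $p=q=m-3$, so that $s=1$. Whitehead products vanish in $S^3$, so
$$\Gamma_2=\pi_{p+1}(\Omega S^3,S^2)\oplus\pi_p(S^4)\oplus\pi_p(S^6).$$
For $p=3,4,5$ the relative group is $\mathbb Z$, $\mathbb Z/6$, $\mathbb Z/2$ respectively, by the suspension sequence and [To]. By Lemma 6, the only other nonzero $\Gamma_n$ in these cases is $\Gamma_3=\pi_3(V_{5,2})=\mathbb Z/2$ for $p=5$, and it has multiplicity $2$. Also $\mu_2(2)=1$ and $\mu_2(3)=\mu_2(4)=\mu_2(5)=0$. Theorem C gives
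$$\widehat L^6_{3,3}\cong\mathbb Z^2,\qquad\widehat L^7_{4,4}\cong\mathbb Z\oplus\mathbb Z/6\oplus\mathbb Z/2,\qquad\widehat L^8_{5,5}\cong(\mathbb Z/2)^5 .$$
The first agrees with [Sk]. The other two lie outside the range of (1), and their ranks agree with [CFS].
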